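# A short proof of the classification of admissible representations of the infinite symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Olshanski–Okounkov classification of irreducible admissible representations of three pairs related to $S(\infty)$. The three pairs are treated together. One identity for the norm of a vector yields all restrictions on the parameters, and one space of monomials realizes all parameters that satisfy them. The prerequisites are the spectral theorem, Schur's lemma and the construction of Specht modules.

**Contents**

0. Introduction
1. Limit operators
2. Restrictions on the parameters
3. Construction of the representations
4. Concluding remarks

## 0. Introduction

### 0.1 Characters and admissible representations

The characters of $S(\infty)$ were found by Thoma [9], and the corresponding factor representations were constructed by Vershik and Kerov [10]. Olshanski [8] placed them in a larger theory, that of admissible representations of three pairs $(G,K)$. Using semigroups of diagrams, he attached parameters to every irreducible admissible representation. He also constructed many such representations by an infinite version of Weyl's duality for traceless tensors [11].

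Okounkov [6, 7] determined which parameters occur. His proof rests on Olshanski's semigroup theorem. It obtains the necessary conditions from a series of spectral and symmetrization arguments. It realizes the representations by applying induction and an operation of mixing to those given by Olshanski's duality theorems.

Parts of this theory have since been revisited. Gohm and Köstler [2] proved Thoma's theorem without semigroups, and Neretin [4] simplified the construction of spherical representations. The survey [5] includes an account of the classification for the bisymmetric group, and [1] treats the different pairs in which $K$ is a Young subgroup. To our knowledge, [7] together with [8] has remained the only proof of the full classification. We give a shorter one, which uses no result of either paper.

### 0.2 The three pairs and the parameters

We call the three cases D, E and O. Put $I=\mathbb Z\setminus\{0\}$ in cases D and E, and $I=\mathbb Z$ in case O. Let $G$ be the group of finitary permutations of $I$, required in case D to preserve signs. Put
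$$K=\{g\in G: g(-i)=-g(i)\ \text{for all } i\},\qquad I_n=\{i\in I:|i|\le n\}.$$
Let $G(n)\subset G$ consist of the permutations supported in $I_n$, and let $K_n\subset K$ consist of those fixing $I_n$ pointwise. The symmetric group of a finite set $L$ is denoted by $S(L)$.

Let $\pi$ be a unitary representation of $G$ in $H$; we write $g$ for $\pi(g)$. Let $H_n$ be the space of $K_n$-fixed vectors and $P_n$ the projection onto it. The representation is *admissible* if $\bigcup H_n$ is dense. Its *depth* is the least $d$ with $H_d\neq0$, and $H_d$ is its *root*.

By a *$d$-module* we mean a unitary representation of $G(d)$ together with commuting self-adjoint contractions $A_i$, $i\in I_d$, such that $gA_ig^{-1}=A_{g(i)}$. We shall see in Section 1.1 that the weak limits $A_i$ of the transpositions $(i,k)$, $|k|\to\infty$, make $H_d$ a $d$-module.

A *Young distribution* assigns a Young diagram to each $x\in[-1,1]$, with only finitely many diagrams nonempty. A *label* $\Lambda$ of depth $d$ is

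- in cases E and O, a Young distribution with $|I_d|$ boxes in all;
- in case D, a pair $(\Lambda^+,\Lambda^-)$ of Young distributions with $d$ boxes each.

Fill the boxes of $\Lambda$ bijectively with the elements of $I_d$. In case D, put the positive elements in $\Lambda^+$ and the negative ones in $\Lambda^-$. Let $x_i$ be the point whose diagram contains $i$. The stabilizer in $G(d)$ of the function $i\mapsto x_i$ is a product of symmetric groups, one for each diagram. Let $U$ be the outer tensor product of the corresponding irreducible representations.

Induce $U$ to $G(d)$ and let $A_i$ act on $gU$ as the scalar $x_{g^{-1}(i)}$. This gives a $d$-module $V_\Lambda$. Its joint eigenspaces are the spaces $gU$. They are permuted transitively, and each is irreducible under its stabilizer. Hence $V_\Lambda$ is irreducible and determines $\Lambda$.

### 0.3 The theorem and the plan of the proof

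For a diagram $\lambda$, let $\lambda_r$ and $\lambda'_r$ be the lengths of its $r$-th row and column. For a probability measure $\mu$ on $[-1,1]$ put
$$\nu(x)=\mu(\{x\})/|x|,\qquad x\ne0 .$$

**Theorem** (Olshanski, Okounkov; [7, Theorems 3 and 5]). *Let $\pi$ be an irreducible admissible representation of depth $d$. The spectral measure $\mu$ of $A_{d+1}$ is the same for all unit vectors of the root, and the root is isomorphic to $V_\Lambda$ for a unique label $\Lambda$. The pair $(\mu,\Lambda)$ determines $\pi$ up to equivalence.*

*A pair $(\mu,\Lambda)$ occurs if and only if the following two conditions hold.*

(i) *The measure $\mu$ is discrete and all $\nu(x)$ are integers. In cases* E *and* O, *$\nu(x)$ is even for $x<0$.*

(ii) *In case* D,
$$\Lambda^+(x)'_1+\Lambda^-(x)'_1\le\nu(x)\quad(x>0),\qquad \Lambda^+(x)_1+\Lambda^-(x)_1\le\nu(x)\quad(x<0).$$
*In cases* E *and* O,
$$\Lambda(x)'_1+\Lambda(x)'_2\le\nu(x)\quad(x>0),\qquad 2\Lambda(x)_1\le\nu(x)\quad(x<0).$$

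There is no condition on the diagrams at $x=0$. It is convenient to define the *lines* of a diagram at $x$ to be its columns if $x\ge0$ and its rows if $x<0$.

The proof has three steps.

In Section 1 we show that the root and $\mu$ determine the representation. The operators used there belong to Olshanski's semigroup, but a short induction (Lemma 2) replaces the semigroup and the theorem on extending representations to it.

In Section 2 we prove that (i) and (ii) are necessary. The idea of symmetrizing a vector cut out by spectral projections is Okounkov's. We put it in a form (Lemma 3) that gives discreteness, integrality, parity and the four inequalities from a single computation.

In Section 3 we prove that they are sufficient. We start from the graded tensor model of [10, 8] and add variables indexed by pairs of points. These account for the mass of $\mu$ at $0$, as the Fock space of [4] does for spherical representations. It then suffices to write down one traceless tensor, of the kind familiar from [11].

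We use the following facts about finite symmetric groups [3, §§4, 6]. Their irreducible representations are the Specht modules $S^\lambda$. The module $S^\lambda$ lies in the permutation module on row tabloids of shape $\lambda$. It is generated by the *polytabloid* of any tableau, that is, by its tabloid antisymmetrized over the columns. Finally, $S^\lambda\cong\operatorname{sgn}\otimes S^{\lambda'}$. In particular, given a tableau, $S^\lambda$ contains a nonzero vector antisymmetric in every column, and also a nonzero vector symmetric in every row.

## 1. Limit operators

### 1.1 Definition and first properties

In case D, call two indices *alike* if they have the same sign. In cases E and O, all indices are alike. Call a pair of distinct indices $i,j$ *contractible* if $i$ and $-j$ are alike.

Let $\pi$ be admissible. For any index $i$ and any contractible pair $i,j$ put
$$A_i=\lim\,(i,k),\qquad Q_{ij}=\lim\,(i,k)(j,-k).$$
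The limits are weak, and $|k|\to\infty$ through indices alike to $i$. To see that they exist, note that $K_n$ is transitive on the indices $k\notin I_n$ alike to $i$. So matrix elements on $H_n$ do not depend on such $k$ when $i,j\in I_n$, and
$$(A_iv,v')=((i,k)v,v'),\qquad (Q_{ij}v,v')=((i,k)(j,-k)v,v')\tag{1.1}$$
for $v,v'\in H_n$, $i,j\in I_n$, $|k|>n$. Both limits are self-adjoint contractions, and $Q_{ij}=Q_{ji}$. Below, $f$ denotes a bounded Borel function.

**Lemma 1.**

a) *$gA_ig^{-1}=A_{g(i)}$ and $gQ_{ij}g^{-1}=Q_{g(i)g(j)}$ for $g\in G$.*

b) *$A_l$ commutes with every $A_i$, with $Q_{ij}$ if $l\ne i,j$, and with $P_n$ if $l\in I_n$.*

c) *$f(A_k)v=f(A_{-k})v$ for $v\in H_n$ and $|k|>n$.*

d) *For $n\geq1$, the operator $Q_{n,-n}$ fixes $H_{n-1}$ pointwise and maps $H_n$ into $H_{n-1}$.*

e) *$Q_{ij}\,(i,j)=Q_{ij}$ in cases* E *and* O.

*Proof.* Part a) follows from the definitions. By a), $A_l$ commutes with every permutation fixing $l$, and this gives b).

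c) If $l$ is alike to $k$ and $|l|>|k|$, then $(k,l)(-k,-l)\in K_n$, so $(k,l)v=(-k,-l)v$. In the limit, $A_kv=A_{-k}v$. Hence the joint spectral measure of $A_k$ and $A_{-k}$ at $v$ lives on the diagonal.

d) For $k>n$, the permutation $\tau_k=(n,k)(-n,-k)$ lies in $K_{n-1}$. This proves the first claim. If $v\in H_n$, then $\tau_kv$ is fixed by $\tau_kK_n\tau_k$, which is the stabilizer of $k$ in $K_{n-1}$. Each element of $K_{n-1}$ lies in this stabilizer for large $k$, so it fixes the limit.

e) Use (1.1), the equality $(i,k)(j,-k)(i,j)=(k,-k)(i,k)(j,-k)$, and the fact that $(k,-k)\in K_n$. ∎

By a) and c), for $v,v'\in H_n$ the number $(f(A_k)v,v')$ is the same for all $|k|>n$. So $f(A_k)$ has a weak limit as $|k|\to\infty$, and by a) this limit commutes with $G$. We say that $\pi$ *has the measure* $\mu$ if the limit is the scalar $\int f\,d\mu$ for every $f$. Equivalently,
$$P_nf(A_k)P_n=\Big(\int f\,d\mu\Big)P_n,\qquad |k|>n.\tag{1.2}$$
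By Schur's lemma, an irreducible $\pi$ has a measure. It is the spectral measure of $A_{d+1}$ at any unit vector of the root.

### 1.2 Reduction to the root

By Lemma 1, $H_d$ is a $d$-module for every $d$. Call a nonzero closed submodule $R\subset H_d$ *primitive* if $Q_{ij}R=0$ for all contractible pairs in $I_d$.

If $d$ is the depth, then $H_d$ is primitive. For $d=0$ there are no pairs to consider. For $d>0$ we have $Q_{d,-d}H_d\subset H_{d-1}=0$, and $G(d)$ is transitive on the unordered contractible pairs in $I_d$.

**Lemma 2.** *Suppose that $\pi$ has a measure $\mu$ and that $R\subset H_d$ is primitive. Let $g\in G$ and let $m$ be a monomial in the $A_i$. Then the restriction of $P_d\,g\,m$ to $R$ is either $0$ or of the form $c\,h\,m_0$, where $c$ is a product of moments of $\mu$, $h\in G(d)$, and $m_0$ is a monomial in the $A_i$, $i\in I_d$. This expression can be chosen to depend only on $g$, $m$ and $d$.*

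*Proof.* Let $g\in G(n)$ and let $m$ involve only indices from $I_n$. We use induction on $n\geq d$; the case $n=d$ is trivial. Let $n>d$, $\{a,b\}=\{n,-n\}$ and $\zeta\in R$.

Suppose first that $i=g^{-1}(a)$ and $j=g^{-1}(b)$ both lie in $I_d$. By Lemma 1d), $P_d=P_dQ_{ab}$, so
$$P_d\,gm\zeta=P_d\,g\,Q_{ij}m\zeta .$$
The factors of $m$ with indices outside $I_d$ commute with $Q_{ij}$, and the other factors preserve $R$. So the result is $0$.

Otherwise, name $a,b$ so that $g^{-1}(b)\notin I_d$. Choose $\kappa\in K_d\cap G(n)$ with $\kappa(b)=g^{-1}(b)$. Since $gm\zeta=(g\kappa)(\kappa^{-1}m\kappa)\zeta$, we may assume that $g(b)=b$. By Lemma 1c), we may also assume that $m=A_a^r\,m'$, where $m'$ involves only indices from $I_{n-1}$. Then $v=m'\zeta\in H_{n-1}$.

If $g(a)=a$, then $g\in G(n-1)$, and (1.2) gives
$$P_{n-1}\,gA_a^rv=\Big(\int t^r\,d\mu\Big)\,gv.$$
If $g(a)\ne a$, then $g=g'(i,a)$ with $g'\in G(n-1)$ and $i=g^{-1}(a)\in I_{n-1}$. Now (1.1) gives
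$$P_{n-1}\,gA_a^rv=g'A_i^r\,P_{n-1}(i,a)v=g'A_i^{r+1}v.$$
Since $P_d=P_dP_{n-1}$, the induction hypothesis applies in both cases. None of the choices made depends on the representation. ∎

**Proposition 1.**

a) *The root of an irreducible admissible representation is an irreducible $d$-module. This module and the measure $\mu$ determine the representation.*

b) *Suppose that an admissible representation has a measure $\mu$, and that $R\subset H_d$ is primitive and irreducible. Then the closed span of $GR$ is an irreducible admissible representation of depth $d$, with measure $\mu$ and root $R$.*

*Proof.* Let $R$ be any primitive submodule, and let $H'$ be the closed span of $GR$. The projection onto $H'$ commutes with $G$, hence with all $P_n$ and all limit operators. So $H'$ is admissible and has the measure $\mu$. By Lemma 2,
$$H'_d=P_dH'=R.$$

a) Take for $R$ any nonzero closed submodule of the root. Then $H'=H$, and therefore $R=H_d$. Next, Lemma 2 expresses all products $(g\zeta,\zeta')$, $\zeta,\zeta'\in H_d$, through $\mu$ and the module structure. These products determine $\pi$, because $H_d$ is cyclic.

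b) A projection in $H'$ commuting with $G$ preserves $H'_d=R$ and commutes with the $A_i$. It is therefore $0$ or $1$ on $R$, and hence on $H'$. If $d>0$, then $H'_{d-1}\subset R$ is both fixed and annihilated by $Q_{d,-d}$, so $H'_{d-1}=0$. ∎

## 2. Restrictions on the parameters

In this section $\pi$ is irreducible and admissible, with depth $d$ and measure $\mu$.

### 2.1 The norm identity

Fix a sign $\varepsilon=\pm1$ and a Borel set $\Delta\subset\{t:\varepsilon t>0\}$. Let $e_i=1_\Delta(A_i)$ be the corresponding spectral projections. Let $\chi=\operatorname{sgn}$ if $\varepsilon=1$ and $\chi=1$ if $\varepsilon=-1$, so that $\chi=-\varepsilon$ on transpositions. For a finite subgroup $W\subset G$, the operator
$$p_W=\frac1{|W|}\sum_{g\in W}\chi(g)\,g$$
is an orthogonal projection.

A finite set $L$ of mutually alike indices is a *block* of a vector $v$ if $e_iv=v$ for $i\in L$ and $gv=\chi(g)v$ for $g\in S(L)$. The empty set is allowed.

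**Lemma 3.** *Let $v\in H_n$ and $\{a,b\}=\{n+1,-n-1\}$. Let $L,L'\subset I_n$ be blocks of $v$ whose elements are alike to $a$ and to $b$, respectively. Assume that*

- *either $L\cap L'=\emptyset$, or $L=L'$ and $\varepsilon=-1$;*
- *$Q_{ij}v=0$ for all distinct $i\in L$, $j\in L'$.*

*Let $W$ be generated by $S(L\cup\{a\})$ and $S(L'\cup\{b\})$, and let $N$ be the size of the $W$-orbit of the set $\{a,b\}$. Then*
$$N\,\|p_W\,e_av\|^2=\mu(\Delta)\|v\|^2-\varepsilon\sum_{i\in L}(A_iv,v)-\varepsilon\sum_{j\in L'}(A_jv,v).\tag{2.1}$$

*Proof.* Put $w=e_av=e_bv$; see Lemma 1c). If $L$ and $L'$ are disjoint, the stabilizer of $\{a,b\}$ in $W$ is $S(L)\times S(L')$. Otherwise it is $S(L)\times S(\{a,b\})$; we are then in case E or O, so $(a,b)\in K_n$ and $(a,b)w=e_bv=w$. In both situations the stabilizer acts on $w$ by $\chi$. Hence
$$N\|p_Ww\|^2=N(p_Ww,w)=\sum_g\chi(g)\,(gw,w),$$
where we take one $g\in W$ for each set in the orbit.

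The orbit consists of the sets $\{a,b\}$, $\{i,b\}$, $\{a,j\}$ and $\{i,j\}$, where $i\in L$, $j\in L'$ and $i\ne j$. For these we take
$$g=1,\qquad (i,a),\qquad (j,b),\qquad (i,a)(j,b).$$
By (1.2), the identity contributes $\mu(\Delta)\|v\|^2$. If $g$ interchanges $a$ with some $i\in L$, then
$$e_age_a=e_ae_ig=e_ie_ag=e_ige_i,$$
and so $(gw,w)=(gv,v)$. The same holds if $g$ interchanges $b$ with some $j\in L'$. By (1.1), the remaining three kinds of terms are therefore $-\varepsilon(A_iv,v)$, $-\varepsilon(A_jv,v)$ and $(Q_{ij}v,v)=0$. ∎

When $\Delta=\{x\}$, the identity reads
$$N\,\|p_W\,e_av\|^2=|x|\,\big(\nu(x)-|L|-|L'|\big)\,\|v\|^2 .\tag{2.2}$$

### 2.2 Discreteness

**Proposition 2.** *The measure $\mu$ is discrete, and the root is isomorphic to some $V_\Lambda$.*

*Proof.* Let $x\neq0$ be in the spectrum of $A_i$, and let $\Delta$ be a small open interval around $x$. The projection $e_i$ is nonzero and commutes with $P_n$ for $n\ge|i|$. So it fixes a nonzero vector $v$ in some such $H_n$. Apply (2.1) with $L=\{i\}$ and $L'=\emptyset$. The left side is nonnegative, whence $\mu(\Delta)\ge\inf_{t\in\Delta}|t|$. Shrinking $\Delta$, we get $\mu(\{x\})\ge|x|$.

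Thus every $A_i$ has countable spectrum. In particular $\mu$, being a spectral measure of $A_{d+1}$, is discrete. Moreover, the commuting operators $A_i$, $i\in I_d$, have a nonzero joint eigenspace in $H_d$. Choose in it an irreducible representation $U$ of its stabilizer in $G(d)$. The translates of $U$ by distinct cosets of the stabilizer lie in distinct eigenspaces, so $U$ generates a submodule of the form $V_\Lambda$. By Proposition 1a), this submodule is the whole root. ∎

### 2.3 Integrality and the inequalities

Fix $x\ne0$, and take $\Delta=\{x\}$ and $\varepsilon=\operatorname{sgn}x$.

**Proposition 3.** *The number $\nu(x)$ is an integer. It is even if $x<0$ in cases* E *and* O.

*Proof.* For $s\geq0$ put $J_s=\{i:d<i\le d+s\}$. When evenness is claimed, put instead $J_s=\{i:d<|i|\le d+s\}$. We must show that $\nu(x)=|J_s|$ for some $s$. Take a nonzero $\zeta\in H_d$ and set
$$w_s=\prod_{i\in J_s}e_i\,\zeta,\qquad v_s=p_{S(J_s)}\,w_s .$$
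Then $v_s\in H_{d+s}$, and $J_s$ is a block of $v_s$.

Let $a=d+s+1$ and $W=S(J_s\cup\{a\})$. The projection $e_a$ commutes with $S(J_s)\subset W$, and $e_aw_s=w_{s+1}$ (use Lemma 1c) for the second choice of $J_s$). Hence
$$p_W\,e_av_s=p_W\,w_{s+1}.$$

We claim that this vector is $v_{s+1}$. For the first choice of $J_s$, this is the definition. For the second, $\chi=1$ and $W$ is the stabilizer of $-a$ in $S(J_{s+1})$. The group $B=K\cap S(J_{s+1})$ is transitive on $J_{s+1}$, so $S(J_{s+1})=WB$ and $p_{S(J_{s+1})}=p_Wp_B$. Since $B\subset K_d$, it fixes $w_{s+1}$, and the claim follows.

Now (2.2), with $L=J_s$ and $L'=\emptyset$, gives
$$N\|v_{s+1}\|^2=|x|\,\big(\nu(x)-|J_s|\big)\,\|v_s\|^2 .$$
If $\nu(x)$ differed from every $|J_s|$, all the $v_s$ would be nonzero. The right side would then be negative for large $s$, which is impossible. ∎

**Proposition 4.** *The label $\Lambda$ of the root satisfies* (ii).

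*Proof.* By the facts on Specht modules in Section 0.3, the subspace $U\subset V_\Lambda\cong H_d$ contains a vector $v\ne0$ for which every line of every diagram at $x$ is a block. The root is primitive, so $Q_{ij}v=0$ for all contractible pairs in $I_d$. Apply (2.2) with $n=d$, $a=d+1$ and the following blocks:

- in case D, $L$ and $L'$ are the first lines of $\Lambda^+(x)$ and $\Lambda^-(x)$;
- in cases E and O with $x>0$, they are the first two columns of $\Lambda(x)$;
- in cases E and O with $x<0$, both are the first row of $\Lambda(x)$.

Each time we obtain $|L|+|L'|\le\nu(x)$, which is (ii). ∎

It remains to prove that (i) and (ii) are sufficient.

## 3. Construction of the representations

Fix a pair $(\mu,\Lambda)$ satisfying (i) and (ii), with $\Lambda$ of depth $d$.

### 3.1 A space of monomials

A *colour* is a pair $\omega=(x,r)$, where $x\in[-1,1]$ and $r$ is a positive integer, with $r\le\nu(x)$ if $x\ne0$. For $x\neq0$, the *conjugate* colour is $\omega^*=(x,\nu(x)+1-r)$. Colours with $x=0$ have no conjugates.

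Take variables $z_{i\omega}$ for all $i\in I$ and all colours $\omega$, and variables $y_{ij}=y_{ji}$ for all distinct $i,j\in I$. The variables $z_{i\omega}$ with $x<0$ anticommute with one another, and all other pairs of variables commute. The group $G$ acts by permuting the indices $i,j$.

Let $F_n$ be the Hilbert space whose orthonormal basis consists of the monomials, taken up to sign, that contain every index from $I_n$ exactly once and no other index. The group $G(n)$ acts unitarily on $F_n$. For $k>0$ put
$$\xi_k=\mu(\{0\})^{1/2}\,y_{k,-k}+\sum_{\omega=(x,r),\ x\ne0}\sigma_\omega\,|x|^{1/2}\,z_{k\omega}\,z_{-k,\omega^*},$$
where $\sigma_\omega=-1$ if $x<0$ and $r>\nu(x)/2$, and $\sigma_\omega=1$ otherwise. The squares of the coefficients add up to
$$\mu(\{0\})+\sum_{x\ne0}\nu(x)|x|=1 .$$
So multiplication by $\xi_{n+1}$ is a $G(n)$-equivariant isometry $F_n\to F_{n+1}$. We regard these maps as inclusions. The completion $F$ of $\bigcup F_n$ carries a unitary representation of $G$.

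The $\xi_k$ commute with all variables. In cases E and O, each $\xi_k$ is also fixed by $(k,-k)$: for $x<0$ the number $\nu(x)$ is even, so $\sigma_{\omega^*}=-\sigma_\omega$, and this compensates for the anticommutation. Thus in all cases $K_n$ permutes the $\xi_k$ with $k>n$, and therefore fixes $F_n$ pointwise. Hence $F$ is admissible.

**Lemma 4.** *Let $u\in F_n$ be a monomial and let $i\in I_n$. If $u$ contains $z_{i\omega}$ with $\omega=(x,r)$, then $A_iu=xu$. If $u$ contains some $y_{ij}$, then $A_iu=0$. The representation $F$ has the measure $\mu$.*

*Proof.* The stated rule is compatible with the inclusions $F_n\subset F_{n+1}$. So it suffices to check its matrix elements between monomials $u,u'\in F_n$, for every $n\geq|i|$. Let $k=\pm(n+1)$ be alike to $i$. By (1.1),
$$(A_iu,u')=\big((i,k)(u\,\xi_{n+1}),\,u'\xi_{n+1}\big).$$
Monomials $t,t'$ of $\xi_{n+1}$ contribute to the right side only if $(i,k)(ut)=\pm u't'$.

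The monomial $t=y_{k,-k}$ does not contribute, since it becomes $y_{i,-k}$. Any other $t$ is determined by its variable with index $-k$, and this variable is not moved. So $t'=t$. Let $z_{k\omega}$, $\omega=(x,r)$, be the other variable of $t$. It must be the image of a variable of $u$, so $u$ contains $z_{i\omega}$. Then $(i,k)$ merely interchanges two factors of $ut$. Thus $u'=u$, and the contribution is $|x|\operatorname{sgn}x=x$.

There is exactly one such $t$ if $u$ contains a variable $z_{i\omega}$ with $x\ne0$, and there is none otherwise. This proves the rule.

Applying the rule to $A_{n+1}$, we get for $v,v'\in F_n$
$$(f(A_{n+1})v,v')=\Big(\mu(\{0\})f(0)+\sum_{x\neq0}\nu(x)|x|f(x)\Big)(v,v')=\Big(\int f\,d\mu\Big)(v,v').$$
So the weak limit of $f(A_k)$ is $\int f\,d\mu$. ∎

### 3.2 The root vector

Fill the boxes of $\Lambda$ with $I_d$ as in Section 0.2. If $i$ stands in the $r$-th box of its line, give it the colour $\omega_i=(x_i,r)$. This colour exists by (ii). Take the monomial
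$$\prod_{i\in I_d}z_{i\omega_i}.$$
Antisymmetrize it over each line with $x\ge0$, and symmetrize it over each line with $x<0$. Call the result $\zeta$, and let $R\subset F_d$ be the linear span of $G(d)\zeta$.

**Proposition 5.** *The space $R$ is a primitive submodule isomorphic to $V_\Lambda$.*

*Proof.* Up to sign, $\zeta$ is a product with one factor for each diagram $\lambda$ of $\Lambda$.

If $\lambda$ sits at $x\ge0$, the colour of an entry records its row. Permuting the entries in the corresponding monomial gives the module of tabloids of shape $\lambda$. Our factor is a polytabloid, so it generates $S^\lambda$.

If $\lambda$ sits at $x<0$, the colour records the column, and the variables anticommute. We get the module of tabloids of shape $\lambda'$ tensored with $\operatorname{sgn}$. Our factor is again a polytabloid, and it generates $\operatorname{sgn}\otimes S^{\lambda'}\cong S^\lambda$.

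Thus, under the stabilizer of $i\mapsto x_i$, the vector $\zeta$ generates a copy of $U$. By Lemma 4, each $A_i$ acts on this copy as $x_i$. Hence $R\cong V_\Lambda$.

By Lemma 1a), it remains to show that $Q_{ij}\zeta=0$ for every contractible pair in $I_d$. Suppose first that $i$ and $j$ lie in one line with $x\ge0$. This can happen only in cases E and O. Then $(i,j)\zeta=-\zeta$, and Lemma 1e) gives $Q_{ij}\zeta=0$.

For any other contractible pair, no monomial of $\zeta$ gives $i$ and $j$ conjugate colours. Indeed, conjugate colours $(x,r)$ and $(x,r')$ have $x\ne0$ and $r+r'=\nu(x)+1$. But $r+r'$ is at most the length of the line of $i$ plus the length of the line of $j$, and by (ii) this sum is at most $\nu(x)$.

Now let $n\ge d$, and let $k=\pm(n+1)$ be alike to $i$. In every monomial of
$$(i,k)(j,-k)\,(\zeta\,\xi_{d+1}\cdots\xi_{n+1}),$$
the indices $k$ and $-k$ belong to $z$-variables whose colours are not conjugate. So this vector is orthogonal to $F_n\xi_{n+1}$. By (1.1), $Q_{ij}\zeta$ is orthogonal to every $F_n$, and hence is zero. ∎

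By Lemma 4 and Propositions 5 and 1b), the closed span of $G\zeta$ is an irreducible admissible representation of depth $d$ with parameters $(\mu,\Lambda)$. Together with Propositions 1a), 2, 3 and 4, this proves the Theorem. ∎

## 4. Concluding remarks

Thoma's formula is the case D, $d=0$. Let $\zeta$ be a unit vector of the root. The induction of Lemma 2 shortens a cycle by one point at each step:
$$P_0\,(1,\dots,k)\zeta=P_0\,(1,\dots,k-1)A_{k-1}\zeta=\dots=P_0A_1^{k-1}\zeta .$$
The spherical function therefore takes on a cycle of length $k\ge2$ the value
$$\int t^{k-1}d\mu=\sum_{x>0}\nu(x)\,x^k+(-1)^{k-1}\sum_{x<0}\nu(x)\,|x|^k,$$
and the same induction shows that it is multiplicative over disjoint cycles. Thoma's parameters $\alpha_i$ and $-\beta_i$ are the positive and negative atoms $x$ of $\mu$, each repeated $\nu(x)$ times.

The papers [7, 8] contain more than the classification: for example, the duality with compact groups, the type I property, and the theory of mixtures. The proof above does not need these results and does not reprove them.
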